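\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\title{Maximal CP violation, unitarity polygons, and any number of families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the weak CP violation can be with $N$ families. At fixed real angles, a determinant of Jarlskog invariants factorizes into moduli and the sines of $N-2$ phases, which gives a rephasing-invariant criterion for maximality. Without constraints, the matrix of all Jarlskog invariants has norm at most $1/(2\sqrt3)$, and the sum of their squares is at most $N/36$. We find all cases of equality in these two bounds. The normalized commutator invariant of the quark mass matrices has the same maximum for every $N\ge3$.
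\end{abstract}

\section{Introduction}

Once a symmetry is known to be broken, one asks how strongly it is broken, and how strongly it could have been. For CP with three families, both questions concern one number, the Jarlskog determinant $J$ \cite{Jarlskog}. In his review \cite{Kim17}, Kim emphasizes two facts about it, following Ref.~\cite{KimSeo}. If the mixing matrix $V$ has unit determinant, then $J=|\im V_{13}V_{22}V_{31}|$. And if the three real angles of the Kim--Seo (KS) form are held at their measured values, the observed $J$ is close to the largest possible one.

The argument for maximality uses the equal areas of the six unitarity triangles. With more families, or with sterile neutrinos, the triangles become polygons of unequal areas, and there are many independent invariants. Botella and Chau observed that these cannot be maximized together \cite{BC}. This has been regarded as an obstacle to extending the three-family notion of maximal CP violation \cite{AS}.

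Here we remove the obstacle by treating the invariants as the entries of one matrix. Section 3 extends the maximality statement of Ref.~\cite{Kim17} to every $N$. Sections 4--6 give absolute maxima, with constants that cannot be improved. The axion and leptogenesis parts of Ref.~\cite{Kim17} are not discussed.

\section{CP's with $N$ families}

Let $V$ be an $N\times N$ unitary matrix, $N\ge3$, with row labels $i,j$ and column labels $\alpha,\beta$. For non-degenerate masses, CP is conserved when $V$ can be made real by rephasing its rows and columns. The Jarlskog invariants are the quartets
\begin{equation}
J_{ij,\alpha\beta}=\im\big(V_{i\alpha}V_{j\beta}V^*_{i\beta}V^*_{j\alpha}\big).
\end{equation}
They are antisymmetric in $ij$ and in $\alpha\beta$, and unitarity gives
\begin{equation}
\sum_j J_{ij,\alpha\beta}=\sum_\beta J_{ij,\alpha\beta}=0. \label{eq:sum}
\end{equation}
Throughout, we write
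\begin{equation}
\kappa=\frac{1}{6\sqrt3}.
\end{equation}
A $3\times3$ unitary matrix is called trimaximal if all its moduli are $1/\sqrt3$. It has $J=\kappa$.

The quartets can be read off from the determinant for every $N$. Let $\det V=1$, and let $T_\sigma={\rm sgn}(\sigma)\prod_kV_{k\sigma(k)}$ be its terms. By Jacobi's theorem on complementary minors, the coefficient of $V_{i\alpha}V_{j\beta}$ in $\det V$ is $V^*_{i\alpha}V^*_{j\beta}-V^*_{i\beta}V^*_{j\alpha}$. Therefore
\begin{equation}
J_{ij,\alpha\beta}=-\sum_{\sigma(i)=\alpha,\ \sigma(j)=\beta}\im T_\sigma .
\end{equation}
For $N=3$ the sum has one term, and this is the formula of Kuo and Lee \cite{KuoLee} and of Kim and Seo \cite{KimSeo}.

For three families, maximal CP violation has been defined
\begin{enumerate}
\item by a phase of $\pi/2$ \cite{GS}, which depends on the parametrization \cite{Wolf};
\item by the largest $J$ at fixed real angles \cite{KimSeo,Kim17};
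\item by the largest $J$ at fixed moduli in the first row \cite{HRX};
\item by the absolute maximum $J=\kappa$, found by Dunietz, Greenberg and Wu \cite{DGW};
\item by a normalized commutator of the mass matrices \cite{Jarlskog}, whose maximum in the trace normalization is $\kappa^3$ \cite{AS}.
\end{enumerate}
For four families, Ref.~\cite{BC} counted nine independent quartets and proposed some invariant definitions of maximality. Invariant parametrizations beyond three families are given in Refs.~\cite{NP,BD,Yang}. To our knowledge, the maxima for general $N$ have not been found before. We obtain them for Items 2, 4 and 5.

\section{Maximal CP violation at fixed real angles}

Fixing the three KS angles is the same as fixing the moduli in the first row and the first column of $V$. In this form, the condition makes sense for any $N$ and needs no parametrization. Consider the quartets that contain $V_{11}$,
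\begin{equation}
L_{j\beta}=J_{1j,1\beta},\qquad j,\beta=2,\dots,N .
\end{equation}

\medskip\noindent
{\bf Result A.} {\it Fix nonzero moduli in the first row and column. There are $N-2$ rephasing-invariant phases $\delta_k\in[0,\pi/2]$, which can take arbitrary values, such that every $(N-2)\times(N-2)$ minor of $L$ has the same modulus,
\begin{equation}
J_N=\frac{|V_{11}|^{N-2}}{1-|V_{11}|^2}\ \prod_{\beta=2}^N|V_{1\beta}|\ \prod_{j=2}^N|V_{j1}|\ \prod_{k=1}^{N-2}\sin\delta_k . \label{eq:JN}
\end{equation}
CP is conserved if and only if all $\delta_k$ vanish. $J_N$ is maximal if and only if all $\delta_k$ equal $\pi/2$, which is equivalent to
\begin{equation}
\re\big(V_{11}V_{j\beta}V^*_{1\beta}V^*_{j1}\big)=-\frac{|V_{11}|^2|V_{1\beta}|^2|V_{j1}|^2}{1-|V_{11}|^2}\qquad\text{for all } j,\beta\ge2 . \label{eq:crit}
\end{equation}}

To show this, we split off the first row and column, as in recursive parametrizations \cite{JarlRec}. Rephasing brings $V$ to a unique form
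\begin{equation}
V=\begin{pmatrix} c & s\,u^T\\ -s\,v & c\,vu^T+W\end{pmatrix},\qquad c=|V_{11}|,\quad s=\sqrt{1-c^2},
\end{equation}
where $u$ and $v$ are unit vectors with positive entries. The fixed moduli are $c$, $u$ and $v$. Put $\Pi_u=1-uu^T$ and $\Pi_v=1-vv^T$. The rows of $V$ are orthonormal exactly when
\begin{equation}
Wu=0,\qquad WW^\dagger=\Pi_v . \label{eq:W}
\end{equation}
Thus the real matrix $Y=\im W$ obeys $Y=\Pi_vY\Pi_u$ and has norm at most 1. Its singular value decomposition defines the phases,
\begin{equation}
Y=\sum_{k=1}^{N-2}\sin\delta_k\ p_kq_k^T , \label{eq:svd}
\end{equation}
where $\{p_k\}$ and $\{q_k\}$ are real orthonormal bases of $v^\perp$ and $u^\perp$. Every such $Y$ occurs, because $W=\sum_ke^{i\delta_k}p_kq_k^T$ satisfies Eq.~(\ref{eq:W}).

With $D_u={\rm diag}(u)$ and $D_v={\rm diag}(v)$, the quartets are
\begin{equation}
L=-cs^2\,D_vYD_u . \label{eq:L}
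\end{equation}
If $Y=0$, then $V$ is real. If $Y\ne0$, some quartet is nonzero and CP is violated.

By Eq.~(\ref{eq:svd}), the adjugate of $Y$ is $\pm uv^T\prod_k\sin\delta_k$. So the minor of $Y$ without row $j$ and column $\beta$ is $\pm v_ju_\beta\prod_k\sin\delta_k$. In the corresponding minor of $L$, the matrices $D_v$ and $D_u$ supply all the other components of $v$ and $u$. Its modulus is
\[
(cs^2)^{N-2}\prod_j v_j\prod_\beta u_\beta\prod_k\sin\delta_k ,
\]
which is Eq.~(\ref{eq:JN}).

Finally, the real part of Eq.~(\ref{eq:W}) reads $(\re W)(\re W)^T+YY^T=\Pi_v$. Hence all $\delta_k$ equal $\pi/2$ exactly when $\re W=0$. The left side of Eq.~(\ref{eq:crit}) is $-cs^2v_ju_\beta(c\,v_ju_\beta+\re W_{j\beta})$, so Eq.~(\ref{eq:crit}) is the same condition. This proves Result A.

The equality of the minors replaces the equal areas of the unitarity triangles. For $N=3$, put $c=c_1$, $v=(c_2,s_2)$ and $u=(c_3,s_3)$. Then Eq.~(\ref{eq:JN}) is the KS expression $J=c_1s_1^2c_2s_2c_3s_3\sin\delta$. For $N\ge4$, CP can be violated with $J_N=0$, since one vanishing phase is enough to make $J_N$ vanish.

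The sum of squares leads to the same criterion. Let $\pi_1(u)\ge\dots\ge\pi_{N-2}(u)>0$ be the eigenvalues of $\Pi_uD_u^2\Pi_u$ on $u^\perp$, and likewise for $v$. Then
\begin{equation}
\max\sum_{j,\beta}L_{j\beta}^2=c^2s^4\sum_k\pi_k(v)\,\pi_k(u). \label{eq:pivotsum}
\end{equation}
Indeed, in the two eigenbases the sum equals $c^2s^4\sum_{k,l}\pi_k(v)\pi_l(u)Y_{kl}^2$. The matrix $(Y_{kl}^2)$ has row and column sums at most 1, so it is entrywise below a doubly stochastic matrix, which is an average of permutation matrices \cite{MO}. The rearrangement inequality then gives the bound, and $Y_{kl}=\delta_{kl}$ attains it. Since all $\pi_k$ are positive, equality requires $(Y_{kl}^2)$ itself to be doubly stochastic. This means that all the phases are $\pi/2$.

Maximality in this sense does not depend on phase conventions, but it does depend on which row and column are fixed. The angles of the standard parametrization fix the first row and the {\it third} column. The ratio of $J$ to that maximum is $\sin\delta_{\rm PDG}\simeq0.91$ \cite{PDG}, whereas it is very close to 1 for the first row and column \cite{Kim17}. The remark in Ref.~\cite{Kim17} that maximality carries over to other parametrizations holds when the same moduli are kept fixed.

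One consequence of Eq.~(\ref{eq:L}) is needed in Sec.~6. For any $i,\alpha$ and any weights $\xi_j,\eta_\beta\in[0,1]$,
\begin{equation}
\Big|\sum_{j,\beta}\xi_j\eta_\beta\,J_{ij,\alpha\beta}\Big|\le\kappa . \label{eq:star}
\end{equation}
By relabeling and continuity, we may take $i=\alpha=1$ and nonzero moduli. The left side is then at most $cs^2\,|\Pi_vD_v\xi|\,|\Pi_uD_u\eta|$. With $\bar\xi=\sum_jv_j^2\xi_j$, we have
\[
|\Pi_vD_v\xi|^2=\sum_jv_j^2\xi_j^2-\bar\xi^{\,2}\le\bar\xi-\bar\xi^{\,2}\le\tfrac14,
\]
and similarly for $\eta$. So the left side is at most $c(1-c^2)/4\le\kappa$. In particular, each single quartet is at most $\kappa$ in modulus, as for three families.

\section{The largest CP-odd amplitude}

Now we release the angles. In a box diagram or an oscillation asymmetry, the quartets are summed with mass-dependent weights. Consider the sums
\begin{equation}
{\cal J}(f,g)=\sum_{i<j}\ \sum_{\alpha<\beta}f_{ij}\,J_{ij,\alpha\beta}\,g_{\alpha\beta},\qquad \|f\|^2=\sum_{i<j}f_{ij}^2,
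\end{equation}
with real antisymmetric $f$ and $g$. The largest value of ${\cal J}(f,g)$ at $\|f\|=\|g\|=1$ is the operator norm $\|{\cal J}\|$ of the matrix of all quartets. For three families it is $3J$. The bound on single quartets gives only $\|{\cal J}\|\le\kappa N(N-1)/2$.

\medskip\noindent
{\bf Result B.} {\it For every $N\ge3$,
\begin{equation}
\|{\cal J}\|\le 3\kappa=\frac1{2\sqrt3}. \label{eq:op}
\end{equation}
Equality holds if and only if, after reordering rows and columns, $V$ is the direct sum of a trimaximal block and another unitary matrix (absent for $N=3$).}

\medskip
We first treat the simplest weights, then a single unitarity polygon, and then general weights.

\paragraph{A conserved flow.} Let $w,w'$ be real orthonormal $N$-vectors. Define the Hermitian matrix $A_{\alpha\beta}=\sum_iw_iV_{i\alpha}V^*_{i\beta}$, and define $A'$ in the same way from $w'$. Put
\begin{equation}
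K_{\alpha\beta}=\sum_{i,j}w_iw'_j\,J_{ij,\alpha\beta}=\im\big(A_{\alpha\beta}A'^*_{\alpha\beta}\big).
\end{equation}
Unitarity gives $\sum_{\alpha,\beta}|A_{\alpha\beta}|^2=\sum_{\alpha,\beta}|A'_{\alpha\beta}|^2=1$, and hence
\begin{equation}
\sum_{\alpha<\beta}|K_{\alpha\beta}|\le\frac12\sum_{\alpha<\beta}\big(|A_{\alpha\beta}|^2+|A'_{\alpha\beta}|^2\big)\le\frac12 . \label{eq:flow1}
\end{equation}
The matrix $K$ is antisymmetric, and its rows sum to zero by Eq.~(\ref{eq:sum}). It is thus a conserved flow between the families. Conservation at $\alpha$ gives $\sum_{\gamma\ne\alpha,\beta}|K_{\alpha\gamma}|\ge|K_{\alpha\beta}|$, and conservation at $\beta$ gives the same for $K_{\beta\gamma}$. These two sums involve different pairs, so
\begin{equation}
3|K_{\alpha\beta}|\le\sum_{\gamma<\epsilon}|K_{\gamma\epsilon}|\le\frac12 . \label{eq:flow2}
\end{equation}
The number three enters here, as the length of the shortest closed circuit.

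\paragraph{One polygon.} Fix $\alpha\ne\beta$. The sides of the unitarity polygon are $z_i=V_{i\alpha}V^*_{i\beta}=x_i+iy_i$. They obey $\sum_iz_i=0$ and, by the Schwarz inequality, $\sum_i|z_i|\le1$. Define
\begin{equation}
h_{\alpha\beta}=\Big(\sum_{i<j}J_{ij,\alpha\beta}^2\Big)^{1/2},\qquad G_{\alpha\beta}=\sum_i|V_{i\alpha}|^2|V_{i\beta}|^2 .
\end{equation}
Since $J_{ij,\alpha\beta}=y_ix_j-x_iy_j$, there is an orthonormal pair $e,e'$, whose span contains $x$ and $y$, such that
\begin{equation}
J_{ij,\alpha\beta}=h_{\alpha\beta}\,(e_ie'_j-e'_ie_j). \label{eq:plane}
\end{equation}
Lagrange's identity gives
\begin{equation}
4h_{\alpha\beta}^2=4|x|^2|y|^2-4(x\cdot y)^2=G_{\alpha\beta}^2-\Big|\sum_iz_i^2\Big|^2. \label{eq:lag}
\end{equation}
The choice $w=e$, $w'=e'$ makes $K_{\alpha\beta}=h_{\alpha\beta}$. From Eqs.~(\ref{eq:flow2}) and (\ref{eq:lag}),
\begin{equation}
h_{\alpha\beta}\le\frac16,\qquad h_{\alpha\beta}\le\frac12G_{\alpha\beta}. \label{eq:h}
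\end{equation}

For the cases of equality we need the following fact.
\begin{quote}
$(*)$ If $h_{\alpha\beta}=1/6$, then columns $\alpha$ and $\beta$ are both supported on the same three rows, with moduli $1/\sqrt3$.
\end{quote}
When $h_{\alpha\beta}=1/6$, Eq.~(\ref{eq:flow1}) for $w=e$, $w'=e'$ is saturated term by term. Therefore
\[
2h_{\alpha\beta}=|A_{\alpha\beta}|^2+|A'_{\alpha\beta}|^2=|x|^2+|y|^2=G_{\alpha\beta}.
\]
So $G_{\alpha\beta}=1/3$, and $\sum_iz_i^2=0$ by Eq.~(\ref{eq:lag}). Rephase column $\alpha$ so that a longest side, say $z_1$, equals $\ell>0$. The two conditions still hold, and they give $\sum_iy_i^2=1/6$. Because $\sum_iy_i=0$, we have $\sum_iy_i^2\le\frac12(\sum_i|y_i|)^2$, and so $\sum_i|y_i|\ge1/\sqrt3$. Also $y_1=0$ and $\sum_{i\ge2}x_i=-\ell$. The triangle inequality now gives
\begin{equation}
1\ge\sum_i|z_i|\ge\ell+\sqrt{\ell^2+\tfrac13},
\end{equation}
that is, $\ell\le1/3$. Then $\frac13=\sum_i|z_i|^2\le\ell\sum_i|z_i|\le\frac13$. Hence the perimeter is 1, and there are exactly three nonzero sides, each of length $1/3$. Unit perimeter saturates the Schwarz inequality, so $|V_{i\alpha}|=|V_{i\beta}|$ for all $i$. This proves $(*)$.

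\paragraph{General weights.} Bring $f$ to the normal form of a real antisymmetric matrix,
\begin{equation}
f_{ij}=\sum_k\mu_k\,\big(w^k_iw'^k_j-w'^k_iw^k_j\big),\qquad \|f\|^2=\sum_k\mu_k^2,
\end{equation}
where all the vectors $w^k,w'^k$ are orthonormal. Let $K^k$ be the flow of the $k$-th pair. Then
\[
F_{\alpha\beta}\equiv\sum_{i<j}f_{ij}J_{ij,\alpha\beta}=\sum_k\mu_kK^k_{\alpha\beta}.
\]
By Eq.~(\ref{eq:plane}) and Bessel's inequality,
\begin{equation}
\sum_k|K^k_{\alpha\beta}|\le\frac{h_{\alpha\beta}}2\sum_k\Big[(w^k\!\cdot e)^2+(w'^k\!\cdot e)^2+(w^k\!\cdot e')^2+(w'^k\!\cdot e')^2\Big]\le h_{\alpha\beta}. \label{eq:bessel}
\end{equation}
Equations (\ref{eq:flow1}) and (\ref{eq:bessel}) bound the row and column sums of the array $|K^k_{\alpha\beta}|$, so we can apply Schur's test. Explicitly, the Schwarz inequality gives
\begin{equation}
\sum_{\alpha<\beta}F_{\alpha\beta}^2\le\sum_{\alpha<\beta}h_{\alpha\beta}\sum_k\mu_k^2\,|K^k_{\alpha\beta}|\le\frac12\Big(\max_{\alpha<\beta}h_{\alpha\beta}\Big)\|f\|^2\le\frac1{12}\|f\|^2 . \label{eq:schur}
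\end{equation}
This is Eq.~(\ref{eq:op}).

Suppose that the two ends of Eq.~(\ref{eq:schur}) are equal for some $f\ne0$. Then $h_{\alpha\beta}=1/6$ whenever $F_{\alpha\beta}\ne0$. The rows of $F$ sum to zero, so some $\alpha$ has two different partners $\beta,\gamma$ with $F_{\alpha\beta}\ne0$ and $F_{\alpha\gamma}\ne0$. By $(*)$, these three columns are supported on the same three rows, with moduli $1/\sqrt3$. They form a trimaximal block, and unitarity leaves no other entries in those rows. Conversely, the nine quartets of such a block form a rank-one matrix with entries $\pm\kappa$, whose norm is $3\kappa$. This proves Result B.

The GIM cancellations can be built into the bound. By Eq.~(\ref{eq:sum}), ${\cal J}(f,g)$ is unchanged under $f_{ij}\to f_{ij}-r_i+r_j$. Choosing $r_i=\frac1N\sum_kf_{ik}$ replaces $\|f\|^2$ by $\frac1N\sum_{i<j<k}f_{ijk}^2$, where $f_{ijk}=f_{ij}+f_{jk}+f_{ki}$. Doing the same for $g$,
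\begin{equation}
|{\cal J}(f,g)|\le\frac{3\kappa}{N}\Big(\sum_{i<j<k}f_{ijk}^2\Big)^{1/2}\Big(\sum_{\alpha<\beta<\gamma}g_{\alpha\beta\gamma}^2\Big)^{1/2}.
\end{equation}
For $N=3$ this is exactly $J\le\kappa$.

\section{The total CP violation}

A measure that needs no weights is the sum of all squared quartets. More generally, for a set $\Lambda$ of $n$ columns, put
\begin{equation}
S_\Lambda=\sum_{\alpha<\beta\in\Lambda}\ \sum_{i<j}J_{ij,\alpha\beta}^2=\sum_{\alpha<\beta\in\Lambda}h_{\alpha\beta}^2 .
\end{equation}
We write $S$ when $\Lambda$ contains all the columns. For three families, $S=9J^2$.

\medskip\noindent
{\bf Result C.} {\it For every $N$,
\begin{equation}
S_\Lambda\le\frac n{36}-\frac1{16}\sum_{\alpha\in\Lambda}\Big(\sum_i|V_{i\alpha}|^4-\frac13\Big)^2. \label{eq:tot}
\end{equation}
The value $n/36$ is reached if and only if $\Lambda$ splits into triples, each forming a trimaximal block of $V$. In particular, $S\le N/36$, and this is the exact maximum when $3$ divides $N$.}

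\medskip
The matrix $G$, with its diagonal included, is $P^TP$ with $P_{i\alpha}=|V_{i\alpha}|^2$. It is positive semidefinite, and it has non-negative entries and unit row sums. So its eigenvalues lie in $[0,1]$, and the same is true of its principal submatrix $G_\Lambda$.

We estimate $8S_\Lambda=\sum_{\alpha\ne\beta\in\Lambda}(2h_{\alpha\beta})^2$ in two ways. The product of the two bounds in Eq.~(\ref{eq:h}) gives $(2h_{\alpha\beta})^2\le G_{\alpha\beta}/3$, and so
\begin{equation}
8S_\Lambda\le\frac13\sum_{\alpha\in\Lambda}(1-G_{\alpha\alpha}). \label{eq:t1}
\end{equation}
The second bound alone, together with $\Tr G_\Lambda^2\le\Tr G_\Lambda$, gives
\begin{equation}
8S_\Lambda\le\Tr G_\Lambda^2-\sum_{\alpha\in\Lambda}G_{\alpha\alpha}^2\le\sum_{\alpha\in\Lambda}G_{\alpha\alpha}(1-G_{\alpha\alpha}). \label{eq:t2}
\end{equation}
Averaging the two, and using $(1-t)(\frac13+t)=\frac49-(t-\frac13)^2$, we obtain Eq.~(\ref{eq:tot}).

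If $S_\Lambda=n/36$, then $G_{\alpha\alpha}=1/3$ for all $\alpha\in\Lambda$, and Eq.~(\ref{eq:t1}) is saturated. Saturation means that $\sum_{\beta\in\Lambda,\,\beta\ne\alpha}G_{\alpha\beta}=2/3$, and that each pair has either $G_{\alpha\beta}=0$ or $2h_{\alpha\beta}=G_{\alpha\beta}=1/3$. Thus each column of $\Lambda$ has exactly two partners in $\Lambda$ with $h=1/6$. By $(*)$, it forms a trimaximal block with them. Conversely, each such block contributes $9\kappa^2=1/12$. This proves Result C.

There are two immediate applications.
\begin{itemize}
\item Transposing $V$ exchanges rows and columns, so $\Lambda$ can be taken as the three charged leptons. Their squared quartets, summed over all neutrino mass eigenstates, never exceed $1/12$, whatever the number of sterile neutrinos.
\item Beyond three families, maximal mixing need not be maximal CP violation. If all moduli are $1/\sqrt N$, then $h_{\alpha\beta}\le1/(2N)$. Equation (\ref{eq:schur}) gives $\|{\cal J}\|\le1/(2\sqrt N)$, which is below the maximum for $N\ge4$. Also $S\le(N-1)/(8N)<1/8$, which is below the maximum for $N\ge6$.
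\end{itemize}

When $3$ does not divide $N$, we obtain only
\begin{equation}
\frac1{12}\Big\lfloor\frac N3\Big\rfloor\le\max S<\frac N{36}.
\end{equation}
The lower value is not always the answer. By Eq.~(\ref{eq:lag}), the $5\times5$ Fourier matrix has all $h_{\alpha\beta}=1/10$, and so $S=1/10$.

\section{CP and the mass matrices}

Let $H_u=M_uM_u^\dagger$ and $H_d=M_dM_d^\dagger$ have eigenvalues $a_1\ge\dots\ge a_N\ge0$ and $b_1\ge\dots\ge b_N\ge0$. The lowest CP-odd weak-basis invariant is \cite{Jarlskog,BBG,GKL}
\begin{equation}
I=\frac1{6i}\Tr[H_u,H_d]^3=\im\Tr\big(H_u^2H_d^2H_uH_d\big).
\end{equation}
Inserting $H_u={\rm diag}(a)$ and $H_d=V{\rm diag}(b)V^\dagger$ gives $I={\cal J}(f,g)$, with
\begin{equation}
f_{ij}=a_ia_j(a_i-a_j),\qquad g_{\alpha\beta}=b_\alpha b_\beta(b_\alpha-b_\beta). \label{eq:fg}
\end{equation}
For $N=3$, $I$ factorizes into $J$ and two Vandermonde determinants, and the three factors can be maximized separately \cite{AS}. The full space of three-family invariants is studied in Ref.~\cite{BST}. For $N\ge4$ there is no such factorization, but the maximum is unchanged.

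\medskip\noindent
{\bf Result D.} {\it For every $N\ge3$,
\begin{equation}
|I|\le\kappa^3\,(\Tr H_u)^3\,(\Tr H_d)^3. \label{eq:I}
\end{equation}
For any two Hermitian $N\times N$ matrices $H$ and $H'$,
\begin{equation}
\big|\Tr[H,H']^3\big|\le3\kappa\,(\Tr H^2)^{3/2}\,(\Tr H'^2)^{3/2}. \label{eq:frob}
\end{equation}
Both constants are attained for every $N\ge3$.}

\medskip
Both bounds use one inequality for the spectrum. Define
\begin{equation}
t_i=\max_{j\ge i}\,a_ia_j(a_i-a_j),\qquad C(a)=\sum_it_i ,
\end{equation}
so that $0\le t_i\le a_i^3/4$. We claim that
\begin{equation}
C(a)\le\kappa\Big(\sum_ia_i\Big)^3. \label{eq:C}
\end{equation}
If $t_1=0$, every $a_i$ is either $0$ or $a_1$, and $C(a)=0$. Otherwise, let $j>1$ attain $t_1$. Put $m=a_1+a_j$ and $\rho=\sum_{i\ne1,j}a_i$. With $d=(a_1-a_j)/m$,
\[
t_1=\tfrac14m^3d(1-d^2)\le\kappa m^3 .
\]
For $i\ne1,j$ we have $t_i\le a_i^3/4\le m^2a_i/4$. If $t_j>0$, let $k>j$ attain it, and estimate $t_j$ and $t_k$ together:
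\[
t_j+t_k\le a_ja_k(a_j-a_k)+\tfrac14a_k^3=a_k\big(a_j-\tfrac12a_k\big)^2\le a_ka_j^2\le\tfrac14m^2a_k ,
\]
where the last step uses $m\ge2a_j$. In either case $\sum_{i\ge2}t_i\le m^2\rho/4$. Since $3\kappa>1/4$,
\[
C(a)\le\kappa m^3+\tfrac14m^2\rho\le\kappa(m+\rho)^3,
\]
which proves Eq.~(\ref{eq:C}).

To obtain Eq.~(\ref{eq:I}), write
\[
I=\sum_{i,\alpha}\Big(\sum_{j>i}\ \sum_{\beta>\alpha}f_{ij}\,g_{\alpha\beta}\,J_{ij,\alpha\beta}\Big).
\]
Inside the bracket, $0\le f_{ij}\le t_i(a)$ and $0\le g_{\alpha\beta}\le t_\alpha(b)$. By Eq.~(\ref{eq:star}), the bracket is at most $\kappa\,t_i(a)\,t_\alpha(b)$ in modulus. Therefore, for arbitrary given masses,
\begin{equation}
|I|\le\kappa\,C(a)\,C(b), \label{eq:CC}
\end{equation}
and Eq.~(\ref{eq:C}) gives Eq.~(\ref{eq:I}). For equality, take the configuration of Ref.~\cite{AS} and add massless unmixed families. Then $V$ has a trimaximal block on the first three families, and
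\[
a=b=\Big(\frac{3+\sqrt3}6,\ \frac{3-\sqrt3}6,\ 0,\dots,0\Big).
\]
The only nonzero weights are $f_{12}=g_{12}=\kappa$, and $|J_{12,12}|=\kappa$.

For Eq.~(\ref{eq:frob}), normalize $\Tr H^2=\Tr H'^2=1$ and put $Z=(H+iH')/\sqrt2$. The matrices $R=ZZ^\dagger$ and $R'=Z^\dagger Z$ have the same eigenvalues $r_1\ge\dots\ge r_N\ge0$, with $\sum_kr_k=1$. Their difference is $R'-R=i[H,H']$. With eigenvectors $|k\rangle$ of $R$ and $|l'\rangle$ of $R'$,
\begin{equation}
\Tr(R'-R)^3=3\,\Tr\big(R^2R'-RR'^2\big)=3\sum_{k,l}|\langle k|l'\rangle|^2\,r_kr_l(r_k-r_l)\le3C(r)\le3\kappa .
\end{equation}
Here we used $\sum_l|\langle k|l'\rangle|^2=1$, and that the terms with $l<k$ are not positive. Replacing $H'$ by $-H'$ gives the bound for the opposite sign. For equality, let $H$ and $H'$ vanish outside three families, and let them have eigenvalues $(1,0,-1)/\sqrt2$ and trimaximal mixing there. Each Vandermonde determinant is $1/\sqrt2$, so $|\Tr[H,H']^3|=6\kappa/2=3\kappa$. This proves Result D.

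Equation (\ref{eq:frob}) applies in particular to the traceless parts of $H_u$ and $H_d$, which have the same commutator as $H_u$ and $H_d$.

\section{Conclusion}

We have extended maximal CP violation from three families to any number of families. The results are:
(1) at fixed moduli in one row and one column, the minors of the quartet matrix $L$ are all equal in modulus and factorize as in Eq.~(\ref{eq:JN}), and they are maximal exactly when $N-2$ invariant phases equal $\pi/2$;
(2) the matrix of all quartets has norm at most $1/(2\sqrt3)$, with equality exactly when $V$ has a trimaximal block;
(3) the sum of all squared quartets is at most $N/36$, with equality exactly for direct sums of trimaximal blocks;
and (4) the normalized commutator invariant has the maximum $(6\sqrt3)^{-3}$ for every $N\ge3$.

Two questions are not settled here. We have not found the exact maximum of $S$ when $3$ does not divide $N$. And Eq.~(\ref{eq:CC}) is in general only an upper bound when the masses are prescribed.

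\end{document}
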